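\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\HPP{\{x_d=0\}}
\def\Q{\mathcal{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Convergence rates at integer frequencies]{A short proof of the convergence rates at integer frequencies in the thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Savin and Yu on the rate at which a solution to the thin obstacle problem approaches its blow-up at a contact point of integer frequency. It rests on an inequality between the Weiss energy and its derivative that requires no closeness to a homogeneous solution.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

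Let $B_1$ be the unit ball of $\R^d$, and write $x=(x',x_d)\in\R^{d-1}\times\R$. A solution to the \textit{thin obstacle problem} in $B_1$ is a continuous function $u$, even in $x_d$, such that
\begin{equation}\label{TOP}
\begin{cases}
\Delta u\le 0 &\text{ in $B_1$,}\\
u\ge 0 &\text{ on $B_1\cap\HPP$,}\\
\Delta u=0 &\text{ in $B_1\setminus\Lambda(u)$,}
\end{cases}
\end{equation}
where $\Lambda(u)=\{u=0\}\cap\HPP$ is the \textit{contact set}.

Athanasopoulos and Caffarelli \cite{AC} proved that solutions are $C^{1,1/2}$ up to the hyperplane $\HPP$ from either side. The finer behavior of $u\not\equiv0$ at a contact point, say the origin, is described by Almgren's function
$$N(r)=\frac{r\int_{B_r}|\nabla u|^2}{\int_{\partial B_r}u^2}.$$
Athanasopoulos-Caffarelli-Salsa \cite{ACS} showed that $N$ is non-decreasing, and that normalized rescalings of $u$ subconverge to homogeneous solutions of degree $N(0+)$, the \textit{blow-up profiles}. The number $N(0+)$ is the \textit{frequency} of the point. We write $\Lambda_m(u)$ for the set of contact points whose frequency is $m$.

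When $m$ is an integer, the profile is unique and lies in one of the classes
\begin{align*}
\mathcal{P}_{2k}^+&=\{\text{$2k$-homogeneous solutions that are harmonic in $\R^d$}\},\\
\mathcal{P}_{2k+1}^+&=\{\text{$(2k+1)$-homogeneous solutions that vanish on $\HPP$}\}.
\end{align*}
This is due to Garofalo-Petrosyan \cite{GP} for even $m$, and to Figalli, Ros-Oton and Serra \cite{FRS} for odd $m$. Fern\'andez-Real \cite{Fe} recently showed that a point of odd frequency can lie on the free boundary.

Colombo-Spolaor-Velichkov \cite{CSV1} found a logarithmic rate of convergence to the profile for even $m$. Savin and Yu \cite{SY} improved its exponent and established a power rate for odd $m$. Our purpose is to give a short proof of their result \cite[Theorem 1.1]{SY}. As in \cite{SY} we take $d\ge3$; for $d=2$, see Remark \ref{Planar}. We set
$$\beta=\frac{2}{d-3}\ \text{ if $d\ge4$,}\qquad\text{and fix any $\beta\in[2,\infty)$ if $d=3$.}$$

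\begin{thm}\label{MainResult}
Let $u$ be a bounded solution to \eqref{TOP} with $0\in\Lambda_m(u)$, where $m\ge1$ is an integer. Then there is a non-zero $p\in\mathcal{P}_m^+$ such that the following holds for $0<|x|\le1/4$.

If $m$ is odd, then
\begin{equation}\label{MainOdd}
|u(x)-p(x)|\le C\|u\|_{L^\infty(B_1)}\,|x|^{m+\alpha}.
\end{equation}

If $m$ is even, then
\begin{equation}\label{MainEven}
|u(x)-p(x)|\le C\|u\|_{L^\infty(B_1)}\,|x|^{m}(-\log|x|)^{-\beta}.
\end{equation}

Here $\alpha\in(0,1)$ depends only on $m$ and $d$, and $C$ only on $m$, $d$ and $\beta$.
\end{thm}

\begin{rem}
Boundedness is no restriction, since $u$ may be replaced by $u(\cdot/2)$. For $d\ge 4$, the exponent $\beta$ is the one obtained in \cite[Section 5]{SY}. If $C$ is allowed to depend on $u$, then \eqref{MainOdd} holds with every $\alpha<1$, see Remark \ref{AllAlpha}. For the resulting stratification of $\Lambda_m(u)$, we refer to \cite[Theorem 1.2]{SY}.
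\end{rem}

The proof in \cite{SY} is by linearization. The approximating polynomials may violate the constraints in \eqref{TOP}, so each of them is corrected by solving an obstacle problem in a layer around the equator. A compactness argument then yields a dichotomy, which is iterated over scales. A second route is through epiperimetric inequalities, proved in \cite{CSV1} for even $m$ and by Carducci-Velichkov \cite{CV} for odd $m$. There one has to construct a competitor that respects the constraint. For odd $m$ the construction uses eigenfunctions of slit spheres, under closeness assumptions that must be propagated from scale to scale.

We use neither corrections nor competitors. Let $B^+$ and $S^+$ be the parts of $B_1$ and $\partial B_1$ in $\{x_d>0\}$, and let $\|\cdot\|$ be the norm of $L^2(S^+)$. The \textit{Weiss energy} of $u$ and its defect of homogeneity are
$$W(u)=\int_{B^+}|\nabla u|^2-m\|u\|^2,\qquad Zu=x\cdot\nabla u-mu.$$
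The theorem is a consequence of the following inequality.

\begin{lem}\label{MainLemma}
Let $m\ge1$ be an integer. Put $\gamma=1$ if $m$ is odd, and $\gamma=\frac{\beta}{1+\beta}$ if $m$ is even. If $u$ is a solution in a neighborhood of $\overline{B_1}$ and $u(0)=0$, then
\begin{equation}\label{Loj}
W(u)\le C\|u\|^{1-\gamma}\|Zu\|^{1+\gamma},
\end{equation}
where $C$ depends only on $m$, $d$ and $\beta$.
\end{lem}

The derivative of $W$ along the rescalings of $u$ is $2\|Zu\|^2$. Thus \eqref{Loj} is a differential inequality, valid at every scale, and Theorem \ref{MainResult} follows by integrating it. To prove \eqref{Loj}, we first test the equation with one explicit polynomial. This shows that $u$ satisfies a linear condition on $\HPP$, Dirichlet for odd $m$ and Neumann for even $m$, up to an error of size $\|Zu\|$ in a weighted $L^1$ norm. We then test it with the part of $u$ that is orthogonal to the modes of degree at most $m$, and use the spectral gap of the linear problem. The only result on \eqref{TOP} that we quote is the regularity theorem of \cite{AC}. In particular, the existence, form and uniqueness of the profile are not assumed.

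Several ingredients come from earlier work. Deducing convergence from an inequality like \eqref{Loj} is the method of \L ojasiewicz and Simon \cite{Si}. For even $m$, a constrained \L ojasiewicz inequality on the sphere was proved in \cite{CSV2}, and used there to build an epiperimetric competitor. For the parabolic problem, Shi \cite{Sh} derived the decay of the Weiss energy from the equation itself by separating low and high modes, and Carducci, Colombo and Torres-Latorre \cite{CCT} treated odd frequencies in the same spirit. These works are the closest to ours in method. The separation of modes is also central in \cite{CSV1,CV}. Testing with a polynomial that has signed data on $\HPP$ is a device from \cite{GP,FRS}, see also \cite{FS}. Finally, Lemma \ref{NegativePart} adapts an idea of \cite[Lemma 2.3]{SY}, with a trace inequality in place of a barrier.

The paper has the following plan. Section 2 contains the identities that are common to both parities. Lemma \ref{MainLemma} is proved in Section 3 for odd $m$ and in Section 4 for even $m$. Theorem \ref{MainResult} is deduced in Section 5.

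%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

We fix $m\ge 1$, and write $m=2k$ or $m=2k+1$. The letters $c$ and $C$ stand for positive constants that depend only on $m$, $d$ and, when $m$ is even, on $\beta$. We put
$$B'=B_1\cap\HPP,\qquad S'=\partial B_1\cap\HPP.$$
The inner product $\langle\cdot,\cdot\rangle$ and the symbol $\perp$ always refer to $L^2(S^+)$. On $B'$, the derivative $\partial_d$ is taken from above.

By \cite{AC}, a solution in $B_1$ is locally $C^{1,1/2}$ in $B^+\cup B'$, with
\begin{equation}\label{Regularity}
\|u\|_{C^{1,1/2}(B_{1/2}\cap\{x_d\ge0\})}\le C\|u\|_{L^\infty(B_1)}.
\end{equation}
In terms of $g=-\partial_du|_{B'}$, the system \eqref{TOP} says that $u$ is harmonic in $B^+$ and
\begin{equation}\label{Signorini}
u\ge0,\qquad g\ge0,\qquad ug=0\qquad\text{on $B'$.}
\end{equation}

If $u$ and $\tilde u$ are two solutions near $\overline{B_1}$, then in the open set $\{u>\tilde u\}$ the function $u$ is harmonic and $\tilde u$ is superharmonic. Hence $(u-\tilde u)^+$ is subharmonic, and by symmetry so is $|u-\tilde u|$. Comparison with its Poisson integral gives
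\begin{equation}\label{Comparison}
\sup_{B_{1/2}}|u-\tilde u|\le C\|u-\tilde u\|.
\end{equation}
In particular $|u|$ is subharmonic. Since $u$ is analytic in $B^+$, it cannot vanish on a whole sphere $\partial B_r$ unless $u\equiv0$.

\subsection{The monotonicity formulas}
Let
$$W(v,w)=\int_{B^+}\nabla v\cdot\nabla w-m\langle v,w\rangle$$
be the symmetric bilinear form of $W$. If $v,w\in C^1(\overline{B^+})$ and $v$ is harmonic in $B^+$, Green's formula reads
\begin{equation}\label{Green}
W(v,w)=\langle Zv,w\rangle-\int_{B'}w\,\partial_dv.
\end{equation}
For a solution near $\overline{B_1}$, this and \eqref{Signorini} give
\begin{equation}\label{WZ}
W(u)=\langle Zu,u\rangle.
\end{equation}

The next lemma is well known \cite{ACS,GP}, and we include its proof for completeness. Throughout, $u_r(x)=r^{-m}u(rx)$, so that $r\partial_ru_r=Zu_r$.

\begin{lem}\label{Monotonicity}
If $u$ solves \eqref{TOP}, then for $0<r<1$,
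\begin{equation}\label{Derivatives}
r\frac{d}{dr}\|u_r\|^2=2W(u_r),\qquad r\frac{d}{dr}W(u_r)=2\|Zu_r\|^2.
\end{equation}
If moreover $0\in\Lambda_m(u)$, then $W(u_r)=(N(r)-m)\|u_r\|^2\ge0$.
\end{lem}

\begin{proof}
The first identity is \eqref{WZ}. For the second, apply \eqref{Green} to
$$W(u_r)-W(u_s)=W(u_r+u_s,u_r-u_s),$$
divide by $r-s$, and let $s\to r$. We get
$$r\frac{d}{dr}W(u_r)=2\|Zu_r\|^2-2\int_{B'}Zu_r\,\partial_du_r.$$
At a point of $B'$ where $\partial_du_r\neq0$, the function $u_r|_{B'}$ attains its minimum value $0$, so $Zu_r=0$ there. Thus the last integral vanishes.

By scaling, $N(r)-m=W(u_r)/\|u_r\|^2$. From \eqref{WZ} and \eqref{Derivatives},
$$rN'(r)=2\,\frac{\|Zu_r\|^2\|u_r\|^2-\langle Zu_r,u_r\rangle^2}{\|u_r\|^4}\ge0.$$
Hence $N(r)\ge N(0+)=m$ when $0\in\Lambda_m(u)$.
\end{proof}

\subsection{Two test functions}
In this subsection and in Sections 3 and 4, $u$ is a solution as in Lemma \ref{MainLemma}, $g=-\partial_du|_{B'}$, and
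$$D=\|Zu\|.$$

\begin{lem}\label{Moment}
We have
$$\int_{B'}|x|^{2k}u\le CD\ \text{ if $m=2k+1$,}\qquad \int_{B'}|x|^{2k}g\le CD\ \text{ if $m=2k$.}$$
\end{lem}

\begin{proof}
Write $m=2k+i$ with $i\in\{0,1\}$. The polynomial
$$P=\sum_{j=0}^k(-1)^j\frac{x_d^{2j+i}}{(2j+i)!}\,\Delta_{x'}^j|x'|^{2k}$$
is harmonic, and $ZP=0$. Applying \eqref{Green} to both sides of $W(u,P)=W(P,u)$, we find
$$\int_{B'}(u\,\partial_dP+gP)=-\langle Zu,P\rangle\le CD.$$
On $B'$, the pair $(\partial_dP,P)$ equals $(|x|^{2k},0)$ if $i=1$, and $(0,|x|^{2k})$ if $i=0$.
\end{proof}

Let $\Q$ be the space of harmonic polynomials of degree at most $m$ that are odd in $x_d$ if $m$ is odd, and even in $x_d$ if $m$ is even. Projecting in $L^2(S^+)$, we write
$$u=q+v\ \text{ in $\overline{B^+}$,}\qquad q\in\Q,\quad v\perp\Q.$$
Let $q_\ell$ be the $\ell$-homogeneous part of $q$. No sign is required of $q$ or $v$.

\begin{lem}\label{Splitting}
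With this notation,
$$W(u)+W(v)+\|q-q_m\|^2\le 2D\|v\|-2\int_{B'}gq.$$
\end{lem}

\begin{proof}
We expand $W(q)=W(u-v)$, and then use \eqref{Green} and $ug=0$:
$$W(u)+W(v)-W(q)=2W(u,v)=2\langle Zu,v\rangle-2\int_{B'}gq.$$
The $q_\ell$ have the same parity in $x_d$, so they are orthogonal on $S^+$. Since $q\,\partial_dq=0$ on $B'$, formula \eqref{Green} gives
\[
-W(q)=-\langle Zq,q\rangle=\sum_{\ell<m}(m-\ell)\|q_\ell\|^2\ge\|q-q_m\|^2.\qedhere
\]
\end{proof}

The term $W(v)$ will be bounded from below with the usual spectral gap.

\begin{lem}\label{Gap}
Let $w\in H^1(B^+)$ with $w\perp\Q$. If $m$ is odd, assume also that $w=0$ on $B'$. Then
$$\int_{B^+}|\nabla w|^2\ge(m+1)\|w\|^2.$$
\end{lem}

\begin{proof}
Reflect $w$ across $B'$, oddly if $m$ is odd and evenly if $m$ is even. The result is in $H^1(B_1)$, and its trace on $\partial B_1$ is a sum of spherical harmonics $w_\ell$ of degrees $\ell\ge m+1$. Its Dirichlet energy is at least that of the harmonic function with the same trace, which is $\sum_\ell\ell\int_{\partial B_1}w_\ell^2$.
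\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The inequality for odd frequencies}

Let $m=2k+1$. The function $v$ need not vanish on $B'$, so we replace the boundary condition in Lemma \ref{Gap} by a penalty.

\begin{lem}\label{Penalty}
For every $w\in H^1(B^+)$ with $w\perp\Q$,
$$\frac12\|w\|^2\le W(w)+C\Big(\int_{B'}|x|^{2k}|w|\Big)^2.$$
\end{lem}

\begin{proof}
If this fails for every $C$, there are $w_n\perp\Q$ with $\|w_n\|=1$ and
$$\int_{B^+}|\nabla w_n|^2+n\Big(\int_{B'}|x|^{2k}|w_n|\Big)^2<m+\frac12.$$
A subsequence converges weakly in $H^1(B^+)$ to some $w$, and the traces converge strongly in $L^2(S^+\cup B')$. Then $w\perp\Q$, $\|w\|=1$, $w=0$ on $B'$, and $\int_{B^+}|\nabla w|^2\le m+\frac12$. This is impossible by Lemma \ref{Gap}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{MainLemma} for odd $m$]
On $B'$ we have $q=0$, and so $v=u\ge0$. Lemmas \ref{Penalty} and \ref{Moment} give $W(v)\ge\frac12\|v\|^2-CD^2$. By Lemma \ref{Splitting},
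\[
W(u)\le 2D\|v\|-W(v)\le 2D\|v\|-\frac12\|v\|^2+CD^2\le(2+C)D^2.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The inequality for even frequencies}

Let $m=2k\ge2$. Now Lemma \ref{Gap} applies to $v$ directly, but the term $\int_{B'}gq$ in Lemma \ref{Splitting} does not vanish. We estimate the mass of $g$ and the negative part of $q_m$.

\begin{lem}\label{Mass}
We have $\int_{B'}g\le CD$.
\end{lem}

\begin{proof}
Let $M(r)=\int_{B'\cap B_r}g$ and $\phi(r)=\int_{S^+}u(r\theta)\,d\theta$. Then $M$ is non-negative and non-decreasing, $\phi(0)=0$, and $\phi'(r)=-r^{1-d}M(r)$ by the divergence theorem. Since $m\ge2$ and $\int_{1/2}^1r^{1-d}dr\ge1$,
$$\int_{S^+}Zu=\phi'(1)-m\phi(1)=-M(1)+m\int_0^1r^{1-d}M(r)\,dr\ge -M(1)+2M(\tfrac12).$$
With Lemma \ref{Moment}, we conclude that
\[
M(1)\le\int_{S^+}Zu+2\big(M(1)-M(\tfrac12)\big)\le CD+2^{m+1}\int_{B'}|x|^mg\le CD.\qedhere
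\]
\end{proof}

\begin{lem}\label{NegativePart}
Assume $\|u\|=1$, and let $\delta=\max_{S'}q_m^-$, where $q_m^-=\max\{-q_m,0\}$. Then
$$\delta^{2+1/\beta}\le C\|u-q_m\|_{H^1(B^+)}^2.$$
\end{lem}

\begin{proof}
We may assume $\delta>0$. Let $\sigma=(d-2)\beta$. Since $\|q_m\|\le1$, we have $\|q_m\|_{C^2(B_1)}\le C$. At a minimum point $e$ of $q_m|_{S'}$ the gradient along $S'$ vanishes, so $q_m\le-\delta/2$ on $S'\cap B_{c\sqrt\delta}(e)$. As $S'$ has dimension $d-2$,
$$\|q_m^-\|^2_{L^\sigma(S')}\ge c\,\delta^{2+(d-2)/\sigma}=c\,\delta^{2+1/\beta}.$$

The Sobolev trace operator $H^1(S^+)\to L^\sigma(S')$ is bounded, because $\sigma=\frac{2(d-2)}{d-3}$ if $d\ge4$, and $\sigma<\infty$ if $d=3$. For $\frac12<r<1$ we have $u_r\ge0$ on $S'$, hence $q_m^-\le|u_r-q_m|$ there. It follows that
$$\|q_m^-\|^2_{L^\sigma(S')}\le C\|u_r-q_m\|^2_{H^1(S^+)}=C\|(u-q_m)_r\|^2_{H^1(S^+)}.$$
Integration over $r\in(\frac12,1)$ finishes the proof.
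\end{proof}

\begin{proof}[Proof of Lemma \ref{MainLemma} for even $m$]
Both sides of \eqref{Loj} are homogeneous of degree two in $u$, so we may assume $\|u\|=1$. If $D\ge1$, then $W(u)\le D\le D^{1+\gamma}$ by \eqref{WZ}. Suppose that $D\le1$, and set
$$X=\|v\|_{H^1(B^+)}+\|q-q_m\|.$$
Lemma \ref{Gap} gives $W(v)\ge\frac{1}{m+1}\int_{B^+}|\nabla v|^2\ge\|v\|^2$, so that
$$W(v)+\|q-q_m\|^2\ge cX^2.$$
All norms on $\Q$ are equivalent. Therefore $-q\le\delta+CX$ on $B'$, and Lemma \ref{NegativePart} gives $\delta^{2+1/\beta}\le CX^2$. We insert these bounds and Lemma \ref{Mass} into Lemma \ref{Splitting}, and obtain
$$W(u)+c\big(X^2+\delta^{2+1/\beta}\big)\le CD(X+\delta).$$
The exponent conjugate to $2+1/\beta$ is $\frac{2\beta+1}{\beta+1}=1+\gamma$. By Young's inequality,
\[
W(u)\le C\big(D^2+D^{1+\gamma}\big)\le CD^{1+\gamma}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
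\section{Convergence to the blow-up profile}

It remains to integrate \eqref{Loj} along the rescalings of $u$.

\begin{proof}[Proof of Theorem \ref{MainResult}]
We normalize $\|u\|_{L^\infty(B_1)}=1$ and write $E(r)=W(u_r)$. By Lemma \ref{Monotonicity}, $E\ge0$, and both $E(r)$ and $\|u_r\|$ are non-decreasing. In particular $\|u_r\|\le C$ for $r<1$. Integrating the first identity in \eqref{Derivatives} over $(\frac12,1)$ gives $E(\frac12)\le C$.

\smallskip
\textit{Step 1: decay of the energy.} Lemma \ref{MainLemma}, applied to $u_r$, and \eqref{Derivatives} give
$$rE'(r)\ge cE(r)^{\frac{2}{1+\gamma}}.$$
If $m$ is odd, then $\gamma=1$, and $r^{-2\alpha}E(r)$ is non-decreasing for $\alpha=\frac12\min\{c,1\}$. If $m$ is even, then $\frac{2}{1+\gamma}=1+\frac1{2\beta+1}$, and $-r\frac{d}{dr}E^{-1/(2\beta+1)}\ge c$ wherever $E>0$. In this case $\frac{\gamma}{1+\gamma}=\frac{\beta}{2\beta+1}$. Integrating from $r$ to $\frac12$, we find for $0<r\le\frac12$ that
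\begin{equation}\label{EnergyDecay}
E(r)^{\frac{\gamma}{1+\gamma}}\le C\omega(r),\qquad\text{where }\ \omega(r)=
\begin{cases}
r^\alpha&\text{if $m$ is odd,}\\
(-\log r)^{-\beta}&\text{if $m$ is even.}
\end{cases}
\end{equation}

\smallskip
\textit{Step 2: oscillation of the rescalings.} Let $0<\rho<r<1$. If $E(\rho)>0$, then \eqref{Derivatives}, Lemma \ref{MainLemma} and $\|u_\rho\|\le\|u_r\|$ give
$$\rho\frac{d}{d\rho}E(\rho)^{\frac{\gamma}{1+\gamma}}=\frac{2\gamma}{1+\gamma}\,E(\rho)^{-\frac1{1+\gamma}}\|Zu_\rho\|^2\ge c\,\|u_r\|^{-\frac{1-\gamma}{1+\gamma}}\|Zu_\rho\|.$$
If $E(\rho)=0$, then $E$ vanishes on $(0,\rho]$, and $\|Zu_\rho\|=0$ by \eqref{Derivatives}. Since $\rho\,\partial_\rho u_\rho=Zu_\rho$, we get for $0<s<r$ that
\begin{equation}\label{Oscillation}
\|u_r-u_s\|\le\int_s^r\|Zu_\rho\|\frac{d\rho}{\rho}\le C\|u_r\|^{\frac{1-\gamma}{1+\gamma}}E(r)^{\frac{\gamma}{1+\gamma}}.
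\end{equation}
Together with \eqref{Comparison} and \eqref{EnergyDecay}, this yields
\begin{equation}\label{Cauchy}
\sup_{B_{1/2}}|u_r-u_s|\le C\omega(r)\qquad\text{for $0<s<r\le\tfrac12$.}
\end{equation}

\smallskip
\textit{Step 3: the profile.} By \eqref{Cauchy} and the identity $u_s(x)=R^mu_{Rs}(x/R)$, the functions $u_s$ converge locally uniformly in $\R^d$, as $s\to0$, to an $m$-homogeneous function $p$. Letting $s\to0$ in \eqref{Cauchy} and taking $r=2|x|$, we obtain
$$|u(x)-p(x)|=r^m|u_r-p|(x/r)\le C|x|^m\omega(|x|)\qquad\text{for $0<|x|\le\tfrac14$.}$$
These are the estimates \eqref{MainOdd} and \eqref{MainEven}.

The conditions in \eqref{TOP} pass to locally uniform limits, so $p$ is a solution in $\R^d$. Since $Zp=0$, Lemma \ref{Moment} and \eqref{Signorini}, applied to $p$, show that on $\HPP$ we have $p=0$ if $m$ is odd, and $\partial_dp=0$ if $m$ is even. In the second case $p$ is harmonic in $\R^d$. Thus $p\in\mathcal{P}_m^+$ in both cases.

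Finally, let $s\to0$ in \eqref{Oscillation} and recall that $E(r)=(N(r)-m)\|u_r\|^2$. Then
$$\|u_r-p\|\le C\,(N(r)-m)^{\frac{\gamma}{1+\gamma}}\,\|u_r\|.$$
As $N(0+)=m$, the right-hand side is less than $\|u_r\|$ for small $r$. Hence $p\neq0$.
\end{proof}

We close with two complements, neither of which is used above.

\begin{rem}\label{AllAlpha}
For odd $m$, we have $u(x)=p(x)+O(|x|^{m+a})$ for every $a\in(0,1)$, with a constant that may depend on $u$ and $a$.

To see this, let $v^r$ be the component of $u_r$ orthogonal to $\Q$. By odd reflection, $p$ agrees in $\{x_d\ge0\}$ with a non-zero harmonic polynomial that is odd in $x_d$. Hence $\partial_dp\ne0$ almost everywhere on $B'$. By \eqref{Regularity}, $u_r\to p$ in $C^1(\overline{B^+})$. So \eqref{Signorini} shows that for almost every $x\in B'$ we have $v^r(x)=u_r(x)=0$ once $r$ is small.

Suppose that $W(v^r)<a\|v^r\|^2$ along a sequence $r\to0$. As in the proof of Lemma \ref{Penalty}, a weak limit of $v^r/\|v^r\|$ vanishes on $B'$ and violates Lemma \ref{Gap}. Therefore, for all small $r$, Lemma \ref{Splitting} gives
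$$E(r)\le2\|Zu_r\|\|v^r\|-a\|v^r\|^2\le\frac1a\|Zu_r\|^2=\frac{r}{2a}E'(r).$$
Thus $E(r)=O(r^{2a})$, and Steps 2 and 3 apply with $\omega(r)=r^a$.
\end{rem}

\begin{rem}\label{Planar}
By \eqref{Derivatives}, $r\frac{d}{dr}\log\|u(r\,\cdot)\|=N(r)$. With \eqref{Comparison}, this identifies $N(0+)$ as the limit of $\log(\sup_{B_r}|u|)/\log r$ as $r\to0$. The frequency is therefore unchanged if we add a variable on which $u$ does not depend. So Theorem \ref{MainResult} for $d=2$ follows from the case $d=3$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
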